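\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\def\cA{{\cal A}}
\def\cE{{\cal E}}
\def\cG{{\cal G}}
\def\cI{{\cal I}}
\def\cK{{\cal K}}
\def\cL{{\cal L}}
\def\cN{{\cal N}}
\def\cO{{\cal O}}
\def\cP{{\cal P}}
\def\cT{{\cal T}}
\def\cV{{\cal V}}
\def\CC{\mathbb C}
\def\FF{\mathbb F}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\ot{\otimes}
\def\ra{\rightarrow}
\def\lra{\longrightarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\newcommand\qed{{\hspace*{\fill} $\Box$}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title{On branched coverings with ample normal sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small {\sc Abstract}. {\em
We extend the theorems of Lazarsfeld and Gaffney--Lazarsfeld on branched
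coverings of $\PP^n$ to coverings of an arbitrary complex projective
manifold. Homogeneity is replaced by a condition along the ramification
divisor, the ampleness of the cokernel of the differential. Under this
condition the vector bundle associated with the covering is semi-ample.
If the covering has no unramified factor, then this bundle is ample, and
the Barth--Lefschetz theorem holds in Lazarsfeld's range, outside a
canonical exceptional set. The main tool is a slope inequality for
nilpotent functions, proved by reduction modulo $p$.}}\end{quote}

\section{Introduction and main results}

Throughout, $X$ and $Y$ are nonsingular connected complex projective
varieties of dimension $n\ge 1$, and $f:Y\ra X$ is a finite surjective
morphism of degree $d\ge 2$. The functions of trace zero define a vector
bundle $\cE$ of rank $d-1$ on $X$:
$$\cA:=f_*\cO_Y=\cO_X\oplus\cE^*.$$
For $X=\PP^n$, R. Lazarsfeld \cite{laz} showed that $\cE$ is ample, and
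deduced that $X$ and $Y$ have the same complex cohomology in degrees
$i\le n-d+1$. With T. Gaffney \cite{gl}, he also proved that at least
$\min(d,n+1)$ sheets of $f$ come together at some point, and that $Y$ is
algebraically simply connected if $d\le n$. A homotopy version is in
\cite{laz2}.

O. Debarre \cite{deb1} proposed to extend these results to homogeneous
spaces. After the cases treated by M. Kim and L. Manivel \cite{man,km},
the ampleness of $\cE$ on all rational homogeneous spaces of Picard number
one was proved by R. Du and X. Fang \cite{df}, using the work of D. Davis
and K. Vilonen \cite{dv}. Simple abelian varieties are dealt with in
\cite{deb2}.

Much less is known when $X$ is not homogeneous. M. Cornalba \cite{cor}
proved a Lefschetz theorem for cyclic coverings branched along an ample
divisor. General coverings were studied by Th. Peternell and A. Sommese
\cite{ps1,ps2}. They showed that $\cE$ need not be nef, and that on a
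curve it is ample exactly when $f$ is {\em genuinely ramified}, that is,
does not factor through a nontrivial unramified covering of $X$. By a
result of Lazarsfeld (see \cite[Theorem 1.2]{ps2}), $\cE$ is nef on the
curves that are not contained in the branch divisor. The difficulty lies
with the curves inside it, over which the covering is not reduced.

We show that the theory extends to every $X$, under a hypothesis which
only involves the ramification divisor. This divisor is the support of the
{\em normal sheaf} of $f$,
$$\cN=\coker\,(df:T_Y\ra f^*T_X).$$
We call $\cN$ ample, or nef, if the tautological line bundle on
$\PP(\cN)={\rm Proj}\,{\rm Sym}\,\cN$ is. Ampleness of $\cN$ is the
analogue, for coverings, of the condition under which subvarieties are
studied in \cite{har} and immersions in \cite{nori}. It holds for every
covering of $\PP^n$, for every covering of a curve, and for Cornalba's
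cyclic coverings. More examples are given in section 6.

\medskip\noindent{\bf Theorem A}. {\em If $\cN$ is nef, then $\cE$ is nef.
If $\cN$ is ample, then $\cE$ is semi-ample.}

\medskip In particular, $\cE$ is nef for every covering of a manifold with
nef tangent bundle.

There is an obvious obstruction to ampleness. Say that an irreducible
curve in $X$ is {\em splitting} if it is the image of a nonsingular
connected projective curve $C$ such that $Y\times_XC$ is disconnected. Let
$S\subset X$ be the union of the splitting curves.

\medskip\noindent{\bf Theorem B}. {\em Suppose that $\cN$ is ample and
that $f$ is genuinely ramified.
\begin{enumerate}
\item $S$ is a proper Zariski closed subset of $X$, and contains no
component of the branch divisor. It is the image, under an \'etale
morphism $I\ra X$, of a compact subset of $I$ which can be contracted to
finitely many points.
\item $\cE$ is ample if and only if $S$ is empty.
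\item $T_X$ is not nef on any splitting curve. Hence $\cE$ is ample when
$T_X$ is nef.
\end{enumerate}}

For $n=1$ this is the theorem of Peternell and Sommese, and for $X=\PP^n$
it is the ampleness theorem of Lazarsfeld. Our main result is the
corresponding Barth--Lefschetz theorem.

\medskip\noindent{\bf Theorem C}. {\em Suppose that $\cN$ is ample and
that $f$ is genuinely ramified. Then for $i\le n-d+1$ the morphisms
$$f^*:H^i(X\setminus S,\ZZ)\lra H^i(Y\setminus f^{-1}S,\ZZ),\qquad
f^*:H^0(X,\Omega^i_X)\lra H^0(Y,\Omega^i_Y)$$
are isomorphisms, and $H^i(Y,\QQ)$ is spanned by $f^*H^i(X,\QQ)$ and the
classes supported on $f^{-1}S$.}

\medskip The set $S$ cannot be left out, even for triple coverings of
manifolds of arbitrarily large dimension (section 6.1). The theorems of
Gaffney and Lazarsfeld, on the other hand, extend with no correction.

\medskip\noindent{\bf Theorem D}. {\em Suppose that $\cN$ is ample and
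that $f$ is genuinely ramified.
\begin{enumerate}
\item If $d\le n$, then $f$ induces an isomorphism of algebraic
fundamental groups.
\item The local degree of $f$ is at least $\min(d,n+1)$ at some point of
$Y$.
\end{enumerate}}

On a general homogeneous space we only know that $\cN$ is nef, so these
statements do not contain the theorems of \cite{df} and \cite{deb2}.

In section 2 we prove that nilpotent functions on $Y\times_XC$ have
negative degree when $\cN$ is ample. The idea is that in characteristic
$p$, the leading term of the $p$-th power of such a function is a linear
form on a symmetric power of $\cN$. In section 3 we observe that the
traces of powers are sections of symmetric powers of $\cE$ whose common
zeros are exactly the nilpotent elements. Theorems A and B then follow
from a theorem of Zariski and Fujita. Theorem C is proved in section 4,
and Theorem D in section 5.

\section{Nilpotent functions and the Frobenius morphism}

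\subsection{The normal sheaf}

Projective bundles parametrize quotients, so that a point of $\PP(\cE)$ is
a line in a fiber of $\cE^*$. The letter $C$ always denotes a nonsingular
connected projective curve.

Suppose that $f$ factors through an embedding of $Y$ in a variety $W$
smooth over $X$. Then
\begin{equation}\label{normal}
\cN=T_W|_Y/(T_Y+T_{W/X}|_Y)=\coker\,(T_{W/X}|_Y\ra N_{Y/W}).
\end{equation}
We apply this to Lazarsfeld's embedding of $Y$ in the total space
$W=|\cE|$, given by the surjection ${\rm Sym}\,\cE^*\ra\cA$. It has
codimension $d-1$, and the local sections of $\cE^*$ extend to linear
functions on $W$.

Let $\nu:C\ra X$ be a non-constant morphism, and let
$g:Z=Y\times_XC\ra C$ be the induced covering. Since $f$ is flat, $Z$ is
regularly embedded in $W_C=|\nu^*\cE|$, and its normal bundle is the
pull-back of $N_{Y/W}$. By (\ref{normal}), the pull-back $\cN_Z$ of $\cN$
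is the cokernel of $T_{W_C/C}|_Z\ra N_{Z/W_C}$.

\subsection{The key lemma}

In this subsection only, the ground field is algebraically closed of
characteristic $p>0$. We use the filtration of a Frobenius neighborhood by
truncated symmetric powers. For the diagonal it is studied in \cite{sun}.
For local complete intersections, D. Mallory used it to obstruct the
ampleness of the kernel of the Frobenius trace; see \cite[section 2]{co}.

\begin{lemm}\label{key}
Let $W\ra C$ be a smooth morphism, $Z\subset W$ a regularly embedded
closed subscheme of codimension $c$, and $\cT$ the cokernel of
$T_{W/C}|_Z\ra N_{Z/W}$. Let $s$ be a section of a line bundle $L$ on $W$,
such that $s|_Z\ne 0$ and $s^e|_Z=0$. Then there is a non-zero morphism of
$\cO_Z$-modules
$$S^j\cT\lra L^p|_Z\qquad\mbox{with}\quad
\lfloor p/e\rfloor\le j\le c(p-1).$$
\end{lemm}

\noindent{\em Proof.} Let $\cI$ be the ideal of $Z$, and $\cI^{[p]}$ the
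ideal generated by the $p$-th powers of its sections. Put
$$\cG=\bigoplus_j\cG^j,\qquad
\cG^j=(\cI^j+\cI^{[p]})/(\cI^{j+1}+\cI^{[p]}).$$
Locally $\cI$ is generated by a regular sequence $u_1,\ldots,u_c$, and
$\bigoplus_j\cI^j/\cI^{j+1}=\cO_Z[U_1,\ldots,U_c]$. The initial forms
$U_i^p$ of the generators of $\cI^{[p]}$ are again a regular sequence, so
$$\cG=\cO_Z[U_1,\ldots,U_c]/(U_1^p,\ldots,U_c^p).$$

Since $W$ is nonsingular, its Frobenius morphism is faithfully flat. As
$s$ is not a section of $\cI L$, it follows that $s^p$ is not a section of
$\cI^{[p]}L^p$. Let $j$ be the largest integer such that $s^p$ is a
section of $(\cI^j+\cI^{[p]})L^p$. We have $j\le c(p-1)$ because
$\cI^{c(p-1)+1}\subset\cI^{[p]}$, and $j\ge\lfloor p/e\rfloor$ because
$s^e$ vanishes on $Z$. The class of $s^p$ is a non-zero section $\sigma$
of $\cG^j\ot L^p$.

A local section $v$ of $N_{Z/W}=(\cI/\cI^2)^*$ extends uniquely to an
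$\cO_Z$-linear derivation $\iota_v=\sum_iv(u_i)\,\partial/\partial U_i$ of
$\cG$. These derivations commute, so we get a globally defined morphism
$$\tau:S^jN_{Z/W}\lra L^p|_Z,\qquad
v_1\cdots v_j\longmapsto\iota_{v_1}\cdots\iota_{v_j}\sigma.$$
If locally $\sigma=\sum_\alpha\sigma_\alpha U^\alpha$, then $\tau$ takes
the values $\alpha_1!\cdots\alpha_c!\,\sigma_\alpha$. All the $\alpha_i$
are smaller than $p$, hence $\tau\ne 0$.

Finally, let $\partial$ be a local section of $T_{W/C}$, with image $v$ in
$N_{Z/W}$. It preserves $\cI^{[p]}$ and maps $\cI^m$ into $\cI^{m-1}$ for
all $m\ge 1$. By the Leibniz rule, the induced map $\cG^m\ra\cG^{m-1}$ is
$\iota_v$. In a local trivialization of $L$ we have $\partial(s^p)=0$, and
therefore $\iota_v\sigma=0$. Thus $\tau$ vanishes on
$v\cdot S^{j-1}N_{Z/W}$ for all such $v$, which means that it factors
through $S^j\cT$. \qed

\subsection{A slope inequality}

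We return to the complex numbers and to the notation of section 2.1. Fix a
point $P\in C$. For $\lambda\in\QQ$, we say that
$\cN_Z\langle-\lambda\rangle$ is nef, or ample, if the $\QQ$-divisor class
$c_1(\cO(1))-\lambda P$ on $\PP(\cN_Z)$ is. Here and below we omit
pull-backs from $C$.

\begin{prop}\label{slope}
Suppose that $\cN_Z\langle-\lambda\rangle$ is nef, with $\lambda\ge 0$.
Let $M\subset\nu^*\cE^*$ be an invertible subsheaf whose local sections
are nilpotent functions on $Z$. Then
$$\deg M\le-\lambda/d.$$
\end{prop}

\noindent{\em Proof.} The inclusion of $M$ defines a section $s$ of
$M^{-1}$ on $W_C$, linear on the fibers, with $s|_Z\ne 0$. Since
$g_*\cO_Z$ is locally free of rank $d$, we have $s^d|_Z=0$.

Let $\mu<\lambda$ be rational. As $\cO(1)$ is ample relative to $C$, the
sheaf $\cN_Z\langle-\mu\rangle$ is ample. So we can choose $m>0$ with
$m\mu\in\ZZ$, and then an integer $b$, such that the sheaves
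\begin{equation}\label{gg}
S^m\cN_Z(-m\mu P),\qquad S^i\cN_Z(bP)\quad(0\le i<m),\qquad
(g_*\cO_Z)^*(bP)
\end{equation}
are generated by their global sections.

All these data are defined over a finitely generated subring of $\CC$.
After inverting one element of this ring, the following hold on each
geometric fiber: $C$ is nonsingular and connected; $Z$ is finite and flat
over $C$, and regularly embedded in $W_C$; $s|_Z\ne 0$ and $s^d|_Z=0$; the
finitely many sheaves (\ref{gg}) are globally generated. There are such
fibers of arbitrarily large characteristic $p$. We work on one of them and
keep the same notation.

Lemma \ref{key} gives a non-zero morphism $S^j\cN_Z\ra M^{-p}|_Z$, with
$\lfloor p/d\rfloor\le j\le(d-1)p$. Write $j=qm+i$ with $0\le i<m$. The
sheaf $S^j\cN_Z((b-qm\mu)P)$ is a quotient of a tensor product of sheaves
from (\ref{gg}), so it is globally generated. Hence
$M^{-p}((b-qm\mu)P)$ has a non-zero section on $Z$, that is, there is a
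non-zero morphism
$$M^p((qm\mu-b)P)\lra g_*\cO_Z.$$
Since $g_*\cO_Z$ embeds in a sum of copies of $\cO_C(bP)$, we obtain
$$p\deg M+j\mu\le 2b+m|\mu|.$$
The right hand side does not depend on $p$. Dividing by $p$ and letting
$p$ tend to infinity, we get $\deg M\le\max(-\mu/d,-(d-1)\mu)$. It remains
to let $\mu$ tend to $\lambda\ge 0$. \qed

\medskip\noindent{\em Remark.} The inequality is sharp. For the cyclic
covering branched along a nonsingular divisor $B\in|L^d|$, we have
$\cN\cong L^d|_B$. Over a curve in $B$, the summand $L^{-1}$ of $\cE^*$
consists of nilpotent functions.

\section{Positivity of the associated bundle}

\subsection{Proof of Theorem A}

Suppose that $\cN$ is nef. Let $\nu:C\ra X$ be non-constant, and let
$s:M\ra\nu^*\cE^*$ be a line subbundle. We must show that $\deg M\le 0$.
If $s$ is nilpotent, this is Proposition \ref{slope} with $\lambda=0$.
Otherwise, Newton's formulae show that $\tr(s^k)$ is a non-zero section of
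$M^{-k}$ for some $k$ with $2\le k\le d$, and the conclusion is the same.
So $\cE$ is nef.

From now on, and until the end of section 5, {\em we suppose that $\cN$ is
ample}. Choose an ample divisor $H$ on $X$ and a rational number
$\varepsilon>0$ such that $c_1(\cO(1))-\varepsilon H$ is nef on
$\PP(\cN)$. By Proposition \ref{slope}, every nilpotent invertible
subsheaf $M\subset\nu^*\cE^*$ satisfies
\begin{equation}\label{neg}
\deg M\le-\frac{\varepsilon}{d}\deg\nu^*H.
\end{equation}

Let $V=|\cE^*|$ be the space of pairs $(x,a)$, where $a$ is a function of
trace zero on the scheme $f^{-1}(x)$. We compactify it as
$\overline V=\PP(\cE\oplus\cO_X)$, whose points we write $[a:t]$. The
divisor at infinity $t=0$ is $\PP(\cE)$. Let $\xi$ be the tautological
class on $\overline V$, and let $\Lambda\subset\PP(\cE)$ be the closed set
of lines spanned by nilpotent functions. By (\ref{neg}), the class
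$\xi-(\varepsilon/d)H$ is nef on $\Lambda$. Since $\xi+rH$ is ample for
large $r$, it follows that {\em $\xi$ is ample on $\Lambda$}.

Now $t$ is a section of $\xi$, and $\tr(a^k)$ is a section of $k\xi$ for
$2\le k\le d$. The set of their common zeros is $\Lambda$. So the base
locus of $|d!\,\xi|$ is contained in $\Lambda$, and we can apply the
following result.

\begin{theo}{\rm (Zariski, Fujita \cite{fujita}; see
\cite[Remark 2.1.32]{pag})} A line bundle on a projective variety whose
restriction to its base locus is ample is semi-ample.
\end{theo}

Therefore $\xi$ is semi-ample on $\overline V$, and in particular on
$\PP(\cE)$. \qed

\medskip Choose $m>0$ such that $|m\xi|$ is free, and a basis of sections
beginning with $t^m$. We get a morphism $\psi:\overline V\ra\PP^N$ which
is finite on $\Lambda$, and whose restriction
$$\psi:V=\psi^{-1}(\CC^N)\lra\CC^N$$
is {\em proper}. The curves it contracts are controlled by the next lemma.

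\begin{lemm}\label{sections}
Let $\nu:C\ra X$ be non-constant. Then $H^0(C,\nu^*\cE^*)\ne 0$ if and
only if $Z=Y\times_XC$ is disconnected.
\end{lemm}

\noindent{\em Proof.} We have $H^0(Z,\cO_Z)=\CC\oplus H^0(C,\nu^*\cE^*)$.
By (\ref{neg}), applied with $M=\cO_C$, this finite dimensional algebra is
reduced. Its dimension is therefore the number of connected components of
$Z$. \qed

\subsection{The variety of idempotents}

Let $I$ be the scheme of pairs $(x,e)$, where $e\ne 0,1$ is an idempotent
function on $f^{-1}(x)$. It is open and closed in the subscheme of $|\cA|$
defined by $e^2=e$. Since $2e-1$ is invertible, the projection $u:I\ra X$
is affine and \'etale. A morphism $C\ra X$ lifts to $I$ if and only if
$Y\times_XC$ is disconnected. Hence
$$S=u(F),$$
where $F$ is the union of the complete curves of $I$.

The trace of $e$ is an integer, so it is locally constant on $I$. Thus
$e\mapsto e-\tr(e)/d$ is a finite morphism $I\ra V$. Composing with
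$\psi$, we get a proper morphism $\phi:I\ra\CC^N$.

\begin{prop}\label{idem}
The morphism $\phi$ has only finitely many fibers of positive dimension.
If $f$ is genuinely ramified, then no connected component of $I$ is
compact.
\end{prop}

\noindent{\em Proof.} Let $\overline I$ be the closure in $\overline V$ of
the image of $I$. The functions $\tr(a^k)$ are locally constant on $I$. So
on each irreducible component of $\overline I$ we have relations
$\tr(a^k)=c_kt^k$, with constants $c_k$. It follows that
$\overline I\cap\PP(\cE)\subset\Lambda$, and that $\psi|_{\overline I}$
has finite fibers over the hyperplane at infinity. The set of points of
$\PP^N$ over which its fiber has positive dimension is closed and misses
this hyperplane, so it is finite.

A compact component $X'$ of $I$ is a connected finite unramified covering
of $X$ such that $Y\times_XX'$ is disconnected. If there is one, the image
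of $\pi_1(Y)$ in $\pi_1(X)$, which has finite index, is a proper subgroup.
Then $f$ is not genuinely ramified. \qed

\subsection{Proof of Theorem B}

1. The set $F$ is the union of the positive dimensional components of the
fibers of $\phi$. By Proposition \ref{idem} it is projective of dimension
less than $n$, and the Stein factorization of $\phi$ contracts it to
finitely many points. So $S=u(F)$ is a proper closed subset of $X$.

Suppose that $S$ contains a component $D$ of the branch divisor. Then
$n\ge 2$, and $D$ is the image of a prime divisor $F_0\subset F$, and of a
component $R_0$ of the ramification divisor. The morphism $\phi$ is
constant on $F_0$, but not on the component of $I$ containing $F_0$. Some
regular function therefore vanishes along $F_0$ to a finite order
$k\ge 1$. It gives a non-zero section of $\cO(-kF_0)|_{F_0}$.

Choose a non-constant morphism from a curve $C$ to $F_0\times_DR_0$,
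passing through a general point of a component which dominates $D$. By
what precedes, $\deg\cO(F_0)|_C\le 0$. On the other hand, the differential
of a local equation of $F_0$ defines a non-zero morphism
$$T_X|_C=T_I|_C\lra\cO(F_0)|_C.$$
At a general point of $R_0$, the image of $df$ is the tangent space of
$D$. So this morphism factors through $\cN|_C$. Since $\cN$ is ample, we
get $\deg\cO(F_0)|_C>0$, a contradiction.

\smallskip 2. If $S$ is not empty, then $\cE$ is not ample by Lemma
\ref{sections}. Conversely, suppose that $\cE$ is not ample. Being
semi-ample, $\xi$ has degree zero on some curve of $\PP(\cE)$. This gives
a non-constant $\nu:C\ra X$ and a line subbundle $s:M\ra\nu^*\cE^*$ of
degree zero. By (\ref{neg}), $s$ is not nilpotent, so some $\tr(s^k)$
trivializes $M^{-k}$. After replacing $C$ by an unramified covering, we
may suppose that $M$ is trivial. By Lemma \ref{sections}, the curve
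$\nu(C)$ is splitting.

\smallskip 3. Let $C\ra I$ be non-constant, with image in the component
$I_0$. Since $\phi$ is proper and generically finite on $I_0$, the direct
image of $u^*\cO(-H)|_{I_0}$ is a non-zero coherent sheaf on $\CC^N$. So
$u^*\cO(-H)$ has a non-zero section on $I_0$. Let $k$ be its order of
vanishing at a general point of the image of $C$. Its $k$-jet is a
non-zero section of $S^k\Omega^1_X(-H)$ on $C$. Therefore $S^kT_X$ is not
nef on $C$, and neither is $T_X$. \qed

\section{The Barth--Lefschetz theorem}

In this section and the next, $f$ is genuinely ramified. Let $T\subset X$
be the closed set of points with exactly one preimage. Over a splitting
curve every fiber of $f$ has at least two points, so
$$T\cap S=\emptyset.$$
For a scheme $Z$ over $X$, we denote by $Z^\circ$ the preimage of
$X\setminus S$, and by $Z_T$ the preimage of $T$.

\subsection{A vanishing theorem}

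We use constructible sheaves with coefficients in an arbitrary field $K$,
and two standard facts \cite{bbd,dimca}.
\begin{itemize}
\item (Artin) On an affine variety, a complex in ${}^pD^{\le 0}$ has no
cohomology in positive degrees. Dually, a perverse sheaf has no compactly
supported cohomology in negative degrees.
\item If $\cL$ is a local system on a local complete intersection of pure
dimension $n$, then $\cL[n]$ is perverse.
\end{itemize}
The following argument adapts Lazarsfeld's use of an affine bundle in the
proof of Sommese's Lefschetz theorem for ample vector bundles; see
\cite{laz2} and \cite[section 7.1]{pag}.

\begin{prop}\label{vanishing}
Let $h:Z\ra Y$ be a finite morphism, where $Z$ is a local complete
intersection of pure dimension $n$. For every local system $\cL$ of finite
rank on $Z^\circ$,
$$H^i(Z^\circ,Z_T;\cL)=0\qquad\mbox{for }\ i\le n-d+1.$$
\end{prop}

\noindent{\em Proof.} Put $Y'=Y\setminus Y_T$, and let
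$j:Y'^\circ\ra Y'$ be the inclusion. The restriction $\cP$ of $h_*\cL[n]$
to $Y'^\circ$ is perverse, and so is its Verdier dual $\cP^\vee$. Since
$Y_T$ and $f^{-1}S$ are disjoint closed subsets of the compact space $Y$,
we have
$$H^i(Z^\circ,Z_T;\cL)=H_c^{i-n}(Y',Rj_*\cP)=
H^{n-i}(Y',j_!\cP^\vee)^*.$$
We must therefore show that $H^k(Y',j_!\cP^\vee)=0$ for $k>d-2$.

Consider the closed subvariety
$$U=\{(y,a)\in Y\times_XV:\ a(y)=1\}.$$
Evaluation at $y$ vanishes on all functions of trace zero exactly when $y$
is the only point of its fiber. So the projection $q:U\ra Y'$ is a locally
trivial bundle of affine spaces of dimension $d-2$. The projection
$U\ra V$ is finite, hence its composition $\theta:U\ra\CC^N$ with $\psi$
is proper.

The restriction $\theta^\circ$ of $\theta$ to $U^\circ$ has finite fibers.
Otherwise, some complete curve in $U$ would meet $U^\circ$. The fibers of
$U\ra X$ are affine, so its normalization would give a non-constant
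$\nu:C\ra X$ with $\nu(C)\not\subset S$, and a non-zero section of
$\nu^*\cE^*$. This is impossible by Lemma \ref{sections}.

The complex $q^*\cP^\vee[d-2]$ is perverse on $U^\circ$. Since
$\theta^\circ$ is quasi-finite, $R\theta^\circ_!q^*\cP^\vee[d-2]$ lies in
${}^pD^{\le 0}$. As $q$ has contractible fibers and $\theta$ is proper,
$$H^k(Y',j_!\cP^\vee)=H^k(U,q^*j_!\cP^\vee)=
H^k(\CC^N,R\theta^\circ_!q^*\cP^\vee).$$
By Artin's theorem, this group vanishes for $k>d-2$. \qed

\medskip We apply the proposition to the fiber products
$$f_r:Y_r=Y\times_X\cdots\times_XY\lra X\qquad(r+1\mbox{ factors}).$$
These are local complete intersections of pure dimension $n$, because $f$
is a finite flat local complete intersection morphism.

\subsection{Proof of Theorem C}

For a ring $K$, put $\cV_K=f_*K_Y/K_X$. The \v Cech complex
$$0\ra K_X\ra f_{0*}K\ra f_{1*}K\ra f_{2*}K\ra\cdots$$
is exact, since its stalk at $x$ is the augmented cochain complex of the
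simplex on the non-empty set $f^{-1}(x)$. Moreover $\cV_K$ vanishes along
$T$. If $\iota$ denotes the inclusion of $X\setminus T$ in $X$, we
therefore have a resolution
$$0\ra\cV_K\ra\iota_!\iota^*f_{1*}K\ra\iota_!\iota^*f_{2*}K\ra\cdots.$$
The cohomology of $\iota_!\iota^*f_{r*}K$ on $X^\circ$ is that of the pair
$(Y_r^\circ,(Y_r)_T)$. When $K$ is a field, Proposition \ref{vanishing}
gives
\begin{equation}\label{van}
H^i(X^\circ,\cV_K)=0\qquad\mbox{for }\ i\le n-d+1.
\end{equation}
The stalks of $\cV_\ZZ$ are free. So for every prime $\ell$, the reduction
modulo $\ell$ of the finitely generated group $H^i(X^\circ,\cV_\ZZ)$
embeds in $H^i(X^\circ,\cV_{\FF_\ell})$. Hence (\ref{van}) also holds for
$K=\ZZ$. The first isomorphism of Theorem C now follows from the long
exact sequence of cohomology.

With rational coefficients, the trace gives a decomposition
$$H^i(Y,\QQ)=f^*H^i(X,\QQ)\oplus H^i(X,\cV_\QQ).$$
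By (\ref{van}), for $i\le n-d+1$ the second summand restricts to zero on
$Y^\circ$. In other words, it is supported on $f^{-1}S$.

Finally, let $\omega$ be a holomorphic $i$-form on $Y$, with
$i\le n-d+1$. The holomorphic form $\omega-\frac1df^*f_*\omega$ has trace
zero, so its class vanishes on $Y^\circ$. But $H^0(Y,\Omega^i_Y)$ injects
into the cohomology of every non-empty Zariski open subset of $Y$
\cite[3.2]{deligne}, and $Y^\circ$ is non-empty by Theorem B. Thus
$\omega=\frac1df^*f_*\omega$. \qed

\section{Fundamental groups and higher ramification}

\subsection{Proof of Theorem D, first part}

Suppose that $d\le n$. Let $Z$ be one of the schemes $Y_r$, and
$W\ra Z^\circ$ a finite \'etale covering. We apply Proposition
\ref{vanishing} for $i=0,1$ to the direct image of the constant sheaf on
$W$. It shows that restriction is a bijection between the open and closed
subsets of $W$ and those of $W_T$. In particular, every connected
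component of $Z^\circ$ meets $Z_T$. A section of $W$ is the same thing as
an open and closed subset of degree one. Hence {\em every section of $W$
over $Z_T$ extends uniquely to $Z^\circ$.}

Now let $W\ra Y$ be a finite \'etale covering. The two projections
$p_0,p_1:Y_1\ra Y$ coincide on the set $(Y_1)_T$. So the finite \'etale
$Y_1$-scheme ${\rm Isom}(p_0^*W,p_1^*W)$ has a canonical section over this
set, and the section extends to $Y_1^\circ$. The cocycle condition holds
on $(Y_2)_T$, hence on $Y_2^\circ$ by uniqueness. By faithfully flat
descent, $W^\circ$ is the pull-back of a finite \'etale covering
$W'\ra X^\circ$.

By Theorem B, $f$ is \'etale over the generic point of each divisor
contained in $S$. Since $W$ is unramified over $Y$, the covering $W'$ is
unramified along these divisors. By purity of the branch locus, it extends
to an \'etale covering of $X$. The pull-back of this extension agrees with
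$W$ over $Y^\circ$, hence everywhere.

Thus every finite \'etale covering of $Y$ comes from $X$, and the morphism
of algebraic fundamental groups is injective. It is surjective because $f$
is genuinely ramified. \qed

\subsection{Proof of Theorem D, second part}

We resolve the constant sheaf on $Y$ by means of chains of idempotents.
Weights will show that the exceptional sets do not interfere.

\begin{lemm}\label{pure}
Let $J$ be a nonsingular variety of pure dimension $n$, and let
$\phi:J\ra\CC^{N'}$ be a proper morphism with finitely many fibers of
positive dimension. Then $H^r_c(J,\QQ)$ is pure of weight $r$ for $r<n$.
\end{lemm}

\noindent{\em Proof.} By the decomposition theorem \cite{bbd},
$R\phi_*\QQ[n]$ is the direct sum of a perverse sheaf and a complex with
finite support. By Artin's theorem, only the second summand contributes to
$H^r_c(J,\QQ)$ for $r<n$. So this group injects into $H^r(J,\QQ)$. The
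former has weights at most $r$, and the latter has weights at least $r$.
\qed

\medskip Let $k$ be the largest local degree of $f$. Suppose, for a
contradiction, that $k<d$ and $k\le n$. For distinct idempotents, write
$e<e'$ if $ee'=e$. For $r\ge 0$, let
$$J_r\subset Y\times_XI\times_X\cdots\times_XI$$
be the open and closed subscheme of points $(y,e_0,\ldots,e_r)$ such that
$$e_0(y)=1,\qquad e_0<e_1<\cdots<e_r,\qquad\tr(e_r)\le k.$$
It is empty for $r\ge k$, and the projection $u_r:J_r\ra Y$ is affine and
\'etale.

The morphism $\phi$ induces a proper morphism $J_r\ra(\CC^N)^{r+1}$. A
complete curve in $J_r$ projects onto a curve of $F$ in each factor $I$.
So this morphism has finitely many fibers of positive dimension. Moreover
$J_r$ has no compact component, since $S\ne X$.

Omitting one of the $e_i$ gives \'etale morphisms $J_r\ra J_{r-1}$ over
$Y$. The alternating sums of the corresponding trace maps define a complex
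\begin{equation}\label{chains}
0\ra u_{k-1\,!}\QQ\ra\cdots\ra u_{1!}\QQ\ra u_{0!}\QQ\ra\QQ_Y\ra 0.
\end{equation}
Its stalk at $y$ is the augmented chain complex of the ordered set of
idempotents $e$ with $e(y)=1$ and $\tr(e)\le k$. This set has a smallest
element, namely the idempotent supported at $y$, whose trace is the local
degree of $f$ at $y$. Hence (\ref{chains}) is exact.

Since $u_r$ is affine and \'etale, $u_{r!}\QQ[n]$ is perverse. Let $\cK_r$
be the kernel of the differential leaving $u_{r!}\QQ$. Then $\cK_r[n]$
lies in ${}^pD^{\le 0}$ for reasons of dimension, and in ${}^pD^{\ge 0}$
by induction on $r$. So (\ref{chains}), shifted by $n$, is also an exact
sequence of perverse sheaves. It underlies an exact sequence of mixed
Hodge modules \cite{saito}, and we get a spectral sequence of mixed Hodge
structures
$$E_1^{-r,b}=H^b_c(J_r,\QQ)\ \Longrightarrow\ H^{b-r}(Y,\QQ).$$

The terms of total degree zero are the groups $H^r_c(J_r,\QQ)$, with
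$0\le r\le k-1<n$. The one with $r=0$ vanishes, because $J_0$ has no
compact component. The others are pure of positive weight, by Lemma
\ref{pure}. But $H^0(Y,\QQ)$ is non-zero of weight zero. This
contradiction proves that $k\ge\min(d,n+1)$. \qed

\section{Examples and questions}

\subsection{Examples}

{\em Multisections.} Let $W\ra X$ be any smooth morphism, and let
$Y\subset W$ be a compact submanifold with ample normal bundle, finite and
surjective over $X$. By (\ref{normal}), $\cN$ is ample. For instance, take
for $W$ the total space of a very ample line bundle, and for $Y$ the zero
locus of a general monic polynomial of degree $d$. This shows that every
$X$ has genuinely ramified coverings of every degree with ample normal
sheaf.

\medskip\noindent{\em Generic coverings of surfaces.} Let $n=2$, and
suppose that $f$ has only folds and ordinary cusps. Suppose also that the
branch curve $B$ is irreducible, with $\delta$ nodes, $\kappa$ cusps and
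no other singularity, and that the ramification curve $R$ is its
normalization. Then $\cN$ is the quotient of $f^*T_X|_R$ by the saturation
of $T_R$, a line bundle of degree
$$-K_X\cdot B+2g(R)-2-\kappa=B^2-2\delta-3\kappa.$$
Our hypothesis thus reads $B^2>2\delta+3\kappa$. For $\kappa=0$, this is
the inequality in M. Nori's weak Lefschetz theorem \cite{nori}.

\medskip\noindent{\em The exceptional set is needed.} Let $n\ge 4$, and
let $\overline Y\subset\PP^{n+1}$ be a cubic whose only singularity is an
ordinary double point $y_0$. Project it to $\PP^n$ from a general point.
The line $\ell$ joining this point to $y_0$ meets $\overline Y$
transversally at one further point $y_1$. Let $X$ be the blow-up of
$\PP^n$ at the image of $\ell$, and $Y$ the blow-up of $\overline Y$ at
$y_0$ and $y_1$. We obtain a triple covering $f:Y\ra X$, genuinely
ramified because $X$ is simply connected. The preimage of the exceptional
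divisor of $X$ is the disjoint union of a quadric and of a divisor
$G\cong\PP^{n-1}$, along which $f$ is \'etale.

Let $\widetilde\PP$ be the blow-up of $\PP^{n+1}$ at $y_0$, with
hyperplane class $h$ and exceptional divisor $G_0$. The complement $W$ of
the strict transform of $\ell$ is smooth over $X$. It contains
$Y\setminus G$ as a divisor of class $3h-2G_0$, and this class is ample on
$\widetilde\PP$. Since the support of $\cN$ is disjoint from $G$, formula
(\ref{normal}) shows that $\cN$ is ample. Nevertheless
$b_2(Y)\ge 3>b_2(X)$, although $2\le n-d+1$. As Theorem C predicts, the
new class $[G]$ lies over $S$.

\subsection{Questions}

In Theorem B, ampleness of $\cN$ cannot be weakened to nefness. Indeed,
the product of a branched covering of curves with the identity of $\PP^1$
has a nef normal sheaf, and $S=X$. A positive answer to the next question
would bring the homogeneous case under the same approach as Theorem A.

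\medskip\noindent{\bf Question}. {\em If $\cN$ is semi-ample, is $\cE$
semi-ample?}

\medskip We have not been able to decide whether our hypothesis becomes
automatic in small degree. If it does, the homogeneity in Debarre's
conjecture is largely irrelevant in that range.

\medskip\noindent{\bf Question}. {\em Let $X$ be simply connected, of
Picard number one, and let $n$ be large with respect to $d$. Does every
covering $f:Y\ra X$ of degree $d$ have an ample normal sheaf?}

\end{document}
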